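# Efficient multivariate entropy estimation without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The efficiency theory for estimators of the entropy of a multivariate density rests on smoothness assumptions. We show that these can be replaced entirely by an assumption on shape, and we determine when. Consider the densities on $\mathbb R^d$ that have convex superlevel sets and satisfy a mild integrability condition. They may be discontinuous, unbounded or heavy-tailed, and their support is unknown. We prove that efficient estimation, uniformly over this class, is possible if and only if $d\le3$, and that the same dichotomy holds for log-concave densities. For $d\ge4$, the minimax root mean squared error over the whole class is $n^{-2/(d+1)}(\log n)^{-2d/(d+1)}$, up to a power of $\log\log n$. The upper bounds follow from a theorem that holds in every dimension, in which the rate is governed by the volume that small caps remove from the superlevel sets. A single estimator adapts to this quantity. It is efficient in all dimensions when, for instance, the superlevel sets are polytopes with boundedly many facets, and it yields asymptotically valid confidence intervals.

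## 1. Introduction

The differential entropy of a density $f$ on $\mathbb R^d$ is
$$H(f):=-\int f\log f .$$
Estimates of it underlie tests of fit (Vasicek, 1976) and of independence (Berrett and Samworth, 2019), among other procedures. Given independent observations $X_1,\dots,X_n$ with density $f$, the natural benchmark is the oracle
$$H_n^*:=-\frac1n\sum_{j=1}^n\log f(X_j),$$
whose mean squared error is $V(f)/n$, where $V(f):=\operatorname{Var}\log f(X_1)$. We call an estimator $\tilde H_n$ *efficient* over a class of densities if $n\mathbb E_f(\tilde H_n-H_n^*)^2\to0$ uniformly over the class.

In more than one dimension, efficiency has been obtained from smoothness. Laurent (1996) treats densities that are bounded away from zero on a compact support and have more than $d/4$ derivatives. Berrett, Samworth and Yuan (2019) removed the restriction on the support. Their weighted version of the nearest neighbour estimator of Kozachenko and Leonenko (1987) is efficient for bounded densities with more than $d$ moments and more than $d/2$ derivatives, the derivatives being controlled relative to the size of the density. Berrett and Samworth (2023) relaxed this pointwise control to an integrated one and covered other functionals. Han et al. (2020) showed that, when derivatives are controlled only in absolute terms, the parametric rate requires $d$ of them. These results leave out some very familiar distributions. None of them gives efficiency for the Cauchy distribution, or for the uniform distribution on an unknown disc or ball.

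In density estimation, the established alternative to smoothness is a constraint on shape, such as log-concavity (Kim and Samworth, 2016; Kur, Dagan and Rakhlin, 2019) or, more generally, convexity of the superlevel sets (Polonik, 1998). For smooth functionals of a decreasing density on the line, shape is known to suffice for efficiency (Mukherjee and Sen, 2019). We ask whether it suffices for the entropy in $\mathbb R^d$. Call a density *unimodal* if its superlevel sets are convex. Our answer has three parts.

1. For $d\le3$, one estimator is efficient over all unimodal densities that satisfy a mild integrability condition.
2. For $d\ge4$, no estimator attains the rate $n^{-1/2}$, even over log-concave densities. We find the minimax rate over unimodal densities, including its logarithmic factor, up to a power of $\log\log n$.
3. In every dimension, the difficulty is governed by a geometric exponent $\rho$ of the superlevel sets, to which the estimator adapts. The threshold for efficiency is $\rho=1/2$. Every convex body has exponent at least $2/(d+1)$, which explains the role of dimension three.

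The case $d=3$ cannot be settled by finding a good density estimator. If $\hat f$ is a density estimate computed from an independent sample, then the bias of $-n^{-1}\sum_j\log\hat f(X_j)$ is the Kullback–Leibler risk of $\hat f$. In the worst case this is at least of order $n^{-2/(d+1)}$, even for log-concave $f$ (Kim and Samworth, 2016), and so of order $n^{-1/2}$ when $d=3$. One must therefore estimate the loss of $\hat f$ itself, with vanishing relative error. Much of this loss is incurred near the unknown boundaries of the superlevel sets, in regions that contain too few observations for $f$ to be estimated at all.

Our main technical contribution, Proposition 3, locates these regions. It shows that all unimodal densities compatible with the data are trapped, up to a negligible error, between two envelopes. The gap between the envelopes can be covered economically by parallelepipeds that are determined by the data. On a subdivision of these parallelepipeds we then estimate the loss by polynomial approximation.

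Several ingredients are borrowed. Polynomial approximation and its dual, moment matching, were introduced to functional estimation by Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). They were applied to entropy by Jiao et al. (2015), Wu and Yang (2016) and Han et al. (2020). Confidence envelopes derived from shape appear in Hengartner and Stark (1995) for $d=1$. Cap coverings are due to Bárány and Larman (1988), and perturbations on disjoint caps are a standard device for lower bounds (e.g. Kim and Samworth, 2016). For log-concave densities with $d\le2$, efficiency could also be derived from the known rates for density estimation by sample splitting.

Section 2 states the main results. Section 3 constructs the estimator, bounds its bias and variance, and discusses the conditions. Lower bounds are given in Section 4 and proofs in Section 5.

We write $|A|$ for the Lebesgue measure of $A\subseteq\mathbb R^d$. A *convex body* is a compact convex set of positive volume, and a *cap* of it is its intersection with a closed half-space. We put $(a)_r:=a(a-1)\cdots(a-r+1)$ and $0\log0:=0$. The relations $\lesssim$ and $\asymp$ hide constants that depend only on $d$ and the parameters of the class under discussion. Terms $n^{o(1)}$ are uniform over that class, and $n$ is always taken to be sufficiently large.

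## 2. Main results

Let $\mathcal U_d$ be the set of densities $f:\mathbb R^d\to[0,\infty]$ whose *contours*
$$K_t(f):=\{x:f(x)^{1/2}\ge t\},\qquad t>0,$$
are closed and convex. Since $|K_t(f)|\le t^{-2}$, the contours are bounded. For $\theta=(\alpha,\nu)\in\Theta:=(0,1)\times(2,\infty)$, let
$$\mathcal U_{d,\theta}:=\Big\{f\in\mathcal U_d:\int\big(f^{1-\alpha}+f^{1+\alpha}\big)\le\nu\Big\}.\tag{1}$$

For a convex body $K$ and $v>0$, the *wet part* $W(K,v)$ is the union of the caps of $K$ of volume at most $v$. For $\rho\in(0,1/2]$ and $\gamma\ge1$, let $\mathcal U_{d,\theta}(\rho,\gamma)$ consist of those $f\in\mathcal U_{d,\theta}$ whose contours $K$ of positive volume satisfy
$$|W(K,\epsilon|K|)|\le\gamma\,\epsilon^\rho|K|\qquad\text{for all }\epsilon\in(0,1].\tag{2}$$
For the exponent
$$\rho_d:=\min\Big(\frac12,\frac2{d+1}\Big),$$
this is no restriction. By a result of Bárány and Larman (1988), recalled in Section 5.1, there is a constant $\gamma_d$ such that $\mathcal U_{d,\theta}=\mathcal U_{d,\theta}(\rho_d,\gamma_d)$.

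The estimator $\hat H_n$ is defined in Section 3.1. Its definition involves none of $\theta$, $\rho$ and $\gamma$.

**Theorem 1.** *Fix $d\in\mathbb N$, $\theta\in\Theta$, $\rho\in(0,1/2]$ and $\gamma\ge1$, and let*
$$r_n(\rho):=\Big(\frac{\log n}{n}\Big)^{\rho}\,\frac{(\log\log n)^5}{\log^2n}.$$
*Then*
$$\sup_{f\in\mathcal U_{d,\theta}(\rho,\gamma)}\mathbb E_f(\hat H_n-H_n^*)^2\lesssim r_n(\rho)^2 .$$
*In particular, $\hat H_n$ is efficient over $\mathcal F=\mathcal U_{d,\theta}(1/2,\gamma)$, and*
$$\sup_{f\in\mathcal F}\big|n\mathbb E_f\{\hat H_n-H(f)\}^2-V(f)\big|\to0 .$$
*When $d\le3$, these conclusions hold with $\mathcal F=\mathcal U_{d,\theta}$.*

Section 4 shows that the limiting risk $V(f)$ is optimal. It also shows that, for $d\ge3$, the bound $r_n(\rho_d)$ over $\mathcal U_{d,\theta}$ cannot be improved by more than the factor $(\log\log n)^5$.

The construction also supplies an estimator $\hat V_n$ of $V(f)$. For $\eta\in(0,1)$, let $I_{n,\eta}$ be the interval with endpoints $\hat H_n\pm z_{\eta/2}(\hat V_n/n)^{1/2}$, where $z_{\eta/2}$ is the upper $\eta/2$ point of the standard normal distribution. Write $d_{\rm BL}$ for the bounded Lipschitz distance.

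**Theorem 2.** *Let $\mathcal F=\mathcal U_{d,\theta}(1/2,\gamma)$, or let $d\le3$ and $\mathcal F=\mathcal U_{d,\theta}$. Then*
$$\sup_{f\in\mathcal F}d_{\rm BL}\Big(\mathcal L\big(n^{1/2}\{\hat H_n-H(f)\}\big),N\big(0,V(f)\big)\Big)\to0 .$$
*Moreover, for all $\eta\in(0,1)$ and $\tau>0$,*
$$\sup_{f\in\mathcal F:\,V(f)\ge\tau}\big|\mathbb P_f\{H(f)\in I_{n,\eta}\}-(1-\eta)\big|\to0 .$$

The restriction on $V(f)$ in the second statement is there because $V(f)=0$ for uniform distributions.

## 3. The estimator, its bias and its variance

### 3.1. Construction

Split the sample into halves of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Steps 1–4 use the first half, and Step 5 uses the second. Set
$$\kappa:=\frac{C_0\log n}{n},\qquad J:=\lceil d\log\log n\rceil,\qquad\bar\kappa:=J^2\kappa,$$
$$T:=\lceil\log^2n\rceil,\qquad M:=\lceil\log^3n\rceil,\qquad\ell:=\Big\lfloor\frac{\log n}{(\log\log n)^2}\Big\rfloor .$$

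**Step 1: a confidence set.** For probability measures $P$ and $Q$, let
$$\operatorname{dist}(P,Q):=\sup_\Sigma\big|P(\Sigma)^{1/2}-Q(\Sigma)^{1/2}\big|,$$
where $\Sigma$ ranges over simplices with rational vertices. We identify densities with measures. Between two densities, the supremum is unchanged if all simplices are allowed.

Let $\hat P$ be the empirical measure of the first half. Simplices form a Vapnik–Chervonenkis class. The relative deviation inequalities for such classes (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1) therefore provide $C_0=C_0(d)\ge1$ such that, for every density $f$,
$$\mathbb P_f\big\{\operatorname{dist}(\hat P,f)>\kappa^{1/2}/8\big\}\le n^{-4}.\tag{3}$$
Fix an $L^1$-dense sequence in $\mathcal U_d$. Let $g$ be its first member with $\operatorname{dist}(\hat P,g)\le\kappa^{1/2}/4$, or its first member if there is none, and put
$$\mathcal C:=\{f'\in\mathcal U_d:\operatorname{dist}(f',g)\le\kappa^{1/2}/2\}.$$
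By (3), a true density $f\in\mathcal U_d$ belongs to $\mathcal C$ with probability at least $1-n^{-4}$. Everything in Steps 2–4 is a function of $g$. As $g$ takes countably many values, the choices made there raise no questions of measurability.

**Step 2: envelopes.** Define $\sigma(x):=\inf_{f'\in\mathcal C}f'(x)^{1/2}$ and the closed convex sets
$$L_t:=\bigcap_{f'\in\mathcal C}K_t(f')=\{\sigma\ge t\},\qquad U_t:=\overline{\operatorname{conv}}\bigcup_{f'\in\mathcal C}K_t(f').$$
For $\delta>0$, let $v_\delta:=C_1\bar\kappa/\delta^2$. For $i\in\mathbb N$, call the pair $(i,\delta)$ *thick* if $|L_{(i+1)\delta}|\ge v_\delta$, and *thin* otherwise. The constant $C_1$, and a second constant $C_2$, come from the following result.

**Proposition 3.** *There exist $C_1,C_2\ge1$, depending only on $d$, such that the following hold for all $g\in\mathcal U_d$, $f\in\mathcal C$, $i\in\mathbb N$ and $\delta>0$, with $t:=i\delta$.*

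*(i) If $(i,\delta)$ is thin, then $|K_{t+2\delta}(f)|\le2^dv_\delta$.*

*(ii) If $(i,\delta)$ is thick, then $U_{t+\delta}\setminus L_t$ can be covered by at most*
$$C_2\,\big|W\big(K_{t+\delta/2}(f),v_\delta\big)\big|\big/v_\delta$$
*parallelepipeds, each of volume $C_2v_\delta$.*

The difficulty in (ii) is that $U_{t+\delta}$ is the hull of the contours of all the densities in $\mathcal C$, and these may protrude from $L_t$ in different places.

**Step 3: a pilot function.** Let $\mathcal D:=\{2^j:j\in\mathbb Z,\ |j|\le T\}$ and $i_\delta(x):=\lfloor\sigma(x)/\delta\rfloor+1$. Say that $\delta\in\mathcal D$ is *active* at $x$ if, with $i=i_\delta(x)$, the pair $(i,\delta)$ is thick and $x\in U_{(i+1)\delta}$.

Let $\mathcal X_{i,\delta}$ be the set of $x$ at which $\delta$ is the largest active value and $i_\delta(x)=i$, and let $\mathcal X$ be the union of these disjoint sets. Then $\mathcal X_{i,\delta}\subseteq U_{(i+1)\delta}\setminus L_{i\delta}$. Define
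$$q:=\begin{cases}(i+6)^2\delta^2&\text{on }\mathcal X_{i,\delta},\\ \sigma^2&\text{off }\mathcal X,\end{cases}\qquad\qquad\bar q:=\min\{\max(q,8^{-T}),8^T\}.$$
A thick pair satisfies $v_\delta\le(i\delta)^{-2}$, so $i\le n$. Consequently $\bar q=q$ on $\mathcal X$, and $q$ is integrable.

**Step 4: cells.** For each thick pair with $\delta\in\mathcal D$, cover $U_{(i+1)\delta}\setminus L_{i\delta}$ by the least possible number $m_{i,\delta}$ of parallelepipeds of volume $C_2v_\delta$. Put $m_{i,\delta}:=0$ for thin pairs. Divide each parallelepiped into $M^d$ congruent *boxes*, enumerate the boxes belonging to the pair, and assign each point of $\mathcal X_{i,\delta}$ to the first of them that contains it.

The set of points assigned to a box is called a *cell* if it occupies at least a fraction $1/M$ of that box. The cells form a finite family $\mathcal A$ of disjoint sets, and $q$ is constant on each. Put $a_A:=\int_Aq$ for $A\in\mathcal A$.

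**Step 5: a polynomial correction.** Let
$$\phi(z):=z\log z-z+1,\qquad\text{so that}\qquad\phi(z)=\sum_{k\ge2}\frac{(1-z)^k}{k(k-1)}\quad\text{on }[0,1].$$
With $b_{k,j}:=4^{-k}\binom{2k}{k+j}$, we have
$$\cos^{2k}(s/2)=\sum_{j\in\mathbb Z}b_{k,j}\cos(js).\tag{4}$$
Truncating this expansion, as in Newman and Rivlin (1976), and writing $\mathsf T_j$ for the Chebyshev polynomials, we define
$$\phi_\ell(z):=\frac{(1-z)^2}2+(1-z)^3\sum_{k\ge0}\frac{\sum_{|j|\le\ell}b_{k,j}\mathsf T_{|j|}(1-2z)}{(k+2)(k+3)}=:\sum_{r=0}^{\ell+3}c_rz^r .$$
Let $n'$ be the size of the second half, and let $N_A$ be the number of its observations in $A$. Put
$$\hat R:=\sum_{A\in\mathcal A}a_A\sum_{r=0}^{\ell+3}c_r\frac{(N_A)_r}{(n')_r\,a_A^r},$$
and let $\hat D$ be the point of $[-1,1]$ nearest to $1-\int q+\hat R$. The estimator based on the second half is
$$-\frac1{n'}\sum_{j\in\text{second half}}\log\bar q(X_j)-\hat D.\tag{5}$$

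Finally, we interchange the halves and define $\hat H_n$ to be the average of the two versions of (5), weighted by the values of $n'$. Writing $\bar q_j$ for the pilot computed from the half that does not contain $X_j$, we also set
$$\hat V_n:=\max\Big\{0,\ \frac1n\sum_{j=1}^n\log^2\bar q_j(X_j)-\hat H_n^2\Big\}.$$

### 3.2. Bias and variance

In the next three lemmas we condition on the first half and assume that $f\in\mathcal C\cap\mathcal U_{d,\theta}(\rho,\gamma)$. The first term of (5) then has bias
$$D:=\int f\log(f/\bar q),$$
which $\hat D$ is designed to remove. On $\mathcal X$, put $\tilde z:=\min(f/q,1)$. Define also
$$\mathcal E:=\mathcal X^c\cup\{f>q\},\qquad m_i:=\sum_{\delta\in\mathcal D}m_{i,\delta}.$$

**Lemma 4.** *(i) We have $m_i\lesssim\bar\kappa^{\rho-1}/i$ for all $i$, and $m_i=0$ for $i>n$.*

*(ii) We have $\int_{\mathcal E}(f^{1/2}-q^{1/2})^2\lesssim T\bar\kappa$.*

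*(iii) We have $\int f\log^2(f/\bar q)\le n^{-\rho+o(1)}$ and*
$$\Big|D-1+\int q-\int_{\mathcal X}q\,\phi(\tilde z)\Big|\le n^{-1+o(1)}.$$

Thus $q$ is essentially an upper envelope for $f$, and the part of $D$ that remains to be estimated is an integral of $\phi$ evaluated on $[0,1]$. That integral can be as large as $\bar\kappa^\rho$, up to a logarithmic factor. The polynomial correction leaves an error of order $\bar\kappa^\rho/\ell^2$.

**Lemma 5.** *We have $\big|1-\int q+\mathbb E\hat R-D\big|\lesssim r_n(\rho)$.*

The correction has negligible variance, because the number of cells is smaller than $n$ by a power of $n$.

**Lemma 6.** *We have $\operatorname{Var}\hat R\le n^{-1-\rho+o(1)}$.*

### 3.3. Discussion of conditions

By Hölder's inequality, the integral in (1) is finite for small $\alpha$ whenever $f$ is bounded and has a moment of some positive order. Hence every multivariate $t$ density, including the Cauchy, belongs to $\mathcal U_{d,\theta}$ for some $\theta$. So does every gamma density, including the unbounded ones, and the uniform density on every convex body.

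If $f$ is log-concave with mode at the origin, then $f((1-\alpha)x)\ge f(x)^{1-\alpha}\|f\|_\infty^\alpha$. It follows that
$$\int\big(f^{1-\alpha}+f^{1+\alpha}\big)\le(1-\alpha)^{-d}\|f\|_\infty^{-\alpha}+\|f\|_\infty^\alpha .$$
A single class $\mathcal U_{d,\theta}$ therefore contains all log-concave densities whose maximum lies in a given compact subset of $(0,\infty)$.

In every dimension, (2) holds with $\rho=1/2$ for polytopes with at most $k$ facets, with $\gamma$ depending only on $k$ and $d$; see (G4) below. So $\hat H_n$ is efficient in all dimensions for densities with such contours, however irregularly the contours depend on the level.

Our classes and those of Berrett, Samworth and Yuan (2019) are not nested. Theirs contain multimodal densities, and their estimator is efficient for Gaussian densities when $d\ge4$, which we do not claim for ours. Their estimator is also easy to compute. Ours serves to establish what is statistically possible, and we do not give an algorithm for it.

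## 4. Lower bounds

We first check that knowledge of the shape does not lower the efficiency bound. The densities $f_s:=f^{1+s}/\int f^{1+s}$ have the same family of contours as $f$, and they are log-concave if $f$ is.

**Proposition 7.** *Let $f\in\mathcal U_{d,\theta}(\rho,\gamma)$, where $\theta=(\alpha,\nu)$. Then $f_s\in\mathcal U_{d,(\alpha/2,2\nu)}(\rho,\gamma)$ for all sufficiently small $|s|$. Moreover, every sequence of estimators satisfies*
$$\sup_I\liminf_{n\to\infty}\max_{h\in I}\,n\,\mathbb E_{f_{h/\sqrt n}}\big\{\tilde H_n-H(f_{h/\sqrt n})\big\}^2\ge V(f),$$
*where $I$ ranges over the finite subsets of $\mathbb R$.*

For a class $\mathcal F$ of densities, let
$$\mathcal R_n(\mathcal F):=\inf_{\tilde H_n}\sup_{f\in\mathcal F}\big[\mathbb E_f\{\tilde H_n-H(f)\}^2\big]^{1/2}.$$
Write $\mathcal L_{d,\theta}$ for the set of log-concave members of $\mathcal U_{d,\theta}$.

**Theorem 8.** *Let $d\ge3$ and $\theta\in\Theta$.*

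*(i) We have $\mathcal R_n(\mathcal U_{d,\theta})\gtrsim(\log n/n)^{2/(d+1)}(\log n)^{-2}$.*

*(ii) We have $\mathcal R_n(\mathcal L_{d,\theta})\gtrsim(\log n/n)^{2/(d+1)}(\log n)^{-(d+3)}$.*

*(iii) If $2/(d+1)\le\rho\le1/2$ and $\gamma\ge\gamma_0(d,\rho)$, then*
$$\mathcal R_n\big(\mathcal U_{d,\theta}(\rho,\gamma)\big)\gtrsim(\log n/n)^{\rho}(\log n)^{-(d+1)}.$$

*The same bounds hold if $H(f)$ is replaced by $H_n^*$ in the definition of $\mathcal R_n$.*

Together with Theorem 1, this shows that efficient estimation over $\mathcal U_{d,\theta}$, or over $\mathcal L_{d,\theta}$, is possible exactly when $d\le3$. For $d\ge4$,
$$n^{-\frac2{d+1}}(\log n)^{-\frac{2d}{d+1}}\lesssim\mathcal R_n(\mathcal U_{d,\theta})\lesssim n^{-\frac2{d+1}}(\log n)^{-\frac{2d}{d+1}}(\log\log n)^5 .$$
Part (iii) shows that the threshold $\rho=1/2$ is exact in each of these dimensions.

The entropy of a uniform distribution is the logarithm of a volume, and the volume of a convex body can be estimated faster than $n^{-1/2}$ in every dimension (Baldin and Reiß, 2016). The obstruction in Theorem 8 is thus not the unknown support itself, but the unknown behaviour of the density next to its boundary.

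## 5. Proofs of main results

### 5.1. Auxiliary results and proof of Proposition 3

In this subsection, constants depend only on $d$ unless stated otherwise. We use the following facts about a convex body $K\subseteq\mathbb R^d$. For (G3) and (G4), see Bárány and Larman (1988) or the survey of Bárány (2008).

**(G1)** Every closed half-space containing the centroid of $K$ contains at least a fraction $1/e$ of its volume (Grünbaum, 1960).

**(G2)** The body $K$ contains a simplex of volume at least $d^{-d}|K|$, and is contained in a parallelepiped of volume $\lesssim|K|$.

**(G3)** (Economic cap covering.) There is $\epsilon_0>0$ such that, for $0<v\le\epsilon_0|K|$, the set $W(K,v)$ can be covered by $\lesssim|W(K,v)|/v$ caps of $K$, each of volume $\lesssim v$. We take $\epsilon_0$ so small that these caps have volume less than $|K|/e$.

**(G4)** We have $|W(K,v)|\lesssim|K|^{(d-1)/(d+1)}v^{2/(d+1)}$. If $K$ is a simplex, then $|W(K,v)|\lesssim v\log^{d-1}(e+|K|/v)$.

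If $K$ is a union of convex bodies $K_j$, then clearly $W(K,v)\subseteq\bigcup_jW(K_j,v)$. By triangulation, the second bound in (G4) therefore extends to polytopes with at most $k$ facets, with a constant that also depends on $k$.

**(G5)** If a parallelepiped is divided into $M^d$ congruent boxes, then the boundary of a convex set meets $\lesssim M^{d-1}$ of them. Indeed, for the unit cube these boxes lie within distance $d^{1/2}/M$ of a convex surface of bounded area.

For a convex body $A$ with centroid $c$, define its *core* to be $A^\flat:=(A+c)/2$. This is a subset of $A$ with volume $2^{-d}|A|$ and centroid $c$. Each of its points is the centroid of a body $(A+y)/2\subseteq A$ with $y\in A$. Hence (G1) and separation give:

**(G6)** Let $A\subseteq U$ be convex bodies and let $L$ be closed and convex. Suppose that $|U\cap S|\le w$ for every closed half-space $S$ that misses $L$. If $|A|\ge3\cdot2^dw$, then $A^\flat\subseteq L$.

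**Lemma 9.** *Let $f\in\mathcal C$ and $t,h>0$, and let $A\subseteq K_{t+h}(f)$ be a convex body.*

*(i) If $A$ misses $K_t(f')$ for some $f'\in\mathcal C$, then $|A|\le d^d\kappa/h^2$.*

*(ii) If $|A|\ge3d^d\kappa/h^2$, then the centroid of $A$ belongs to $L_t$.*

*Proof.* (i) On a simplex $\Sigma\subseteq A$ we have $f\ge(t+h)^2$ and $f'<t^2$. Thus $h|\Sigma|^{1/2}\le\operatorname{dist}(f,f')\le\kappa^{1/2}$, and (G2) gives the claim.

(ii) Otherwise, some closed half-space $S$ contains the centroid and misses $K_t(f')$ for some $f'\in\mathcal C$. By (G1), $|A\cap S|\ge|A|/e$, which contradicts (i). ∎

*Proof of Proposition 3.* Put $\tau_0:=4^{-d-1}/d$ and $C_1:=48d^d\tau_0^{-d}$, and write $v:=v_\delta$.

(i) Suppose that $A:=K_{t+2\delta}(f)$ has volume greater than $2^dv$. Each body $(A+y)/2$ with $y\in A$ then has volume greater than $v\ge3d^d\kappa/\delta^2$. Lemma 9(ii) gives $A^\flat\subseteq L_{t+\delta}$, so the pair is thick.

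(ii) Write $U:=U_{t+\delta}$ and $K:=K_{t+\delta/2}(f)$. Introduce intermediate levels by
$$h:=\frac{\delta}{2J+2},\qquad t_j:=t+\frac\delta2+jh\quad(0\le j\le J+1),\qquad v_0:=\frac{3d^d\kappa}{h^2}.$$
Then $t_{J+1}=t+\delta$ and $v_0\le\tau_0^dv$.

*A propagation rule.* Let $0\le j\le J$, let $A\subseteq L_{t_{j+1}}$ be a convex body with centroid $c$, and let $\tau\in(0,1]$. We claim that
$$\tau^d|A|\ge v_0\quad\Longrightarrow\quad(1-\tau)U+\tau c\subseteq L_{t_j}.\tag{6}$$
Indeed, let $f'\in\mathcal C$ and $x\in K_{t+\delta}(f')$. The body $(1-\tau)x+\tau A$ lies in $K_{t_{j+1}}(f')$, so by Lemma 9(ii) its centroid $(1-\tau)x+\tau c$ lies in $L_{t_j}$. As $L_{t_j}$ is closed and convex, (6) follows.

Apply (6) with $j=J$, $A=L_{t+\delta}\subseteq U$ and $\tau=\tau_0$, which is permitted because the pair is thick. We find that $U$ is bounded and that
$$|U\setminus L_{t_J}|\le d\tau_0|U|=4^{-d-1}|U|,\qquad|U|\le2|L_{t_J}|\le2|K|\le2t^{-2}.\tag{7}$$
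Let $w_j$ be the supremum of $|U\cap S|$ over closed half-spaces $S$ that miss $L_{t_j}$. Then
$$w_0\le\dots\le w_J\le4^{-d-1}|U| .$$

*A recursion for $w_j$.* Fix $j<J$ and a closed half-space $S$ that misses $L_{t_j}$ and has $|U\cap S|>0$. Measure depth from the supporting hyperplane of $U$ that lies in $S$. Let $x\in U$ have depth zero, let $s$ be the depth of the boundary of $S$, and let $b$ be the greatest depth in $U$. Write $\omega(r)$ for the volume of the part of $U$ of depth at most $r$.

Contracting $U$ towards $x$ shows that $\omega(b/2)\ge2^{-d}|U|$. Contracting towards a point of depth $b$ shows that, for $r\le r'\le b/2$, the section of $U$ at depth $r'$ has at least $2^{1-d}$ times the $(d-1)$-dimensional volume of the section at depth $r$. Integrating this with $r=r's/s'$ gives
$$\omega(s')\ge2^{1-d}(s'/s)\,\omega(s)\qquad\text{whenever }s\le s'\le b/2.\tag{8}$$

Choose $s'$ with $\omega(s')=3\cdot2^dw_{j+1}$. Since $\omega(s)\le w_{j+1}\le4^{-d-1}|U|$, we have $s<s'\le b/2$. Let $A$ be the core of the cap of depth $s'$, and let $c$ be its centroid. Then $|A|=3w_{j+1}$, and $A\subseteq L_{t_{j+1}}$ by (G6).

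With $\tau:=s/s'$, the point $(1-\tau)x+\tau c$ has depth at most $s$. It therefore lies in $S$, and so not in $L_{t_j}$. By (6), $3\tau^dw_{j+1}<v_0$. On the other hand, (8) gives $\tau\gtrsim\omega(s)/w_{j+1}$. Taking the supremum over $S$, we obtain
$$w_j/v_0\le C\,(w_{j+1}/v_0)^{1-1/d}$$
for some $C=C(d)\ge1$. By (7) and $h\le t/2$, we have $w_J/v_0\le n$. Since $(1-1/d)^J\le1/\log n$, iteration yields
$$w_0\le eC^dv_0\lesssim v.\tag{9}$$

*The covering.* We have $|K|\ge|L_{t+\delta}|\ge v$, so $|W(K,v)|\ge v$. If $v>\epsilon_0|K|$, then $|U|\lesssim v$ by (7), and one parallelepiped suffices by (G2).

Otherwise, let $K\cap S_1,\dots,K\cap S_m$ be the caps given by (G3). We claim that the half-spaces $S_k$ cover $U\setminus L_t$. Let $x\in U\setminus L_t$.

- If $x\in K$, then some closed half-space $S\ni x$ misses $K_t(f')$ for some $f'\in\mathcal C$. By Lemma 9(i), $|K\cap S|\le4d^d\kappa/\delta^2\le v$. Thus $x\in W(K,v)$, and $x$ lies in some $S_k$.
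- If $x\notin K$, consider the segment from the centroid of $K$ to $x$. It crosses the boundary of $K$ at a point of $W(K,v)$, hence at a point of some $S_k$. The centroid is not in $S_k$, by (G1), so $x\in S_k$.

It remains to bound the volume of $A:=U\cap S_k$. If $|A|>3\cdot2^dw_0$, then (G6) gives $A^\flat\subseteq L_{t_0}\cap S_k\subseteq K\cap S_k$, whence $|A|\le2^d|K\cap S_k|\lesssim v$. If not, then $|A|\lesssim v$ by (9). Enclosing each $U\cap S_k$ in a parallelepiped by (G2) completes the proof. ∎

### 5.2. Proofs of Lemmas 4, 5 and 6

On $\mathcal X_{i,\delta}$ we have $f^{1/2}\ge\sigma\ge(i-1)\delta$. Therefore
$$\beta_i\le\tilde z\le1\ \text{ on }\mathcal X_{i,\delta},\qquad\text{where }\ \beta_i:=\Big(\frac{i-1}{i+6}\Big)^2\ \text{ and }\ 1-\beta_i\le\frac{14}i.\tag{10}$$
For each parallelepiped $\Pi$ belonging to the pair $(i,\delta)$, we also have
$$(i+6)^2\delta^2|\Pi|\asymp i^2\bar\kappa.\tag{11}$$

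*Proof of Lemma 4.* (i) Let $(i,\delta)$ be thick and $t=i\delta$. By Proposition 3(ii) and (2),
$$m_{i,\delta}\lesssim\Big(\frac{|K_t(f)|}{v_\delta}\Big)^{1-\rho}\lesssim\bar\kappa^{\rho-1}\,i^{-2(1-\rho)}\big\{t^2|K_t(f)|\big\}^{1-\rho}.$$
By (1), $t^2|K_t(f)|\le\nu\min(t^{2\alpha},t^{-2\alpha})$. For fixed $i$, the values of $t$ form a geometric progression, so the last factor has a bounded sum over $\delta\in\mathcal D$. Since $2(1-\rho)\ge1$, the bound on $m_i$ follows. We saw in Step 3 that thick pairs have $i\le n$.

(ii) Put $\xi:=f^{1/2}-\sigma\ge0$. On $\mathcal E$ we have $\sigma^2\le q\le f$, so it is enough to bound $\int_{\mathcal E}\xi^2$. For $x\in\mathcal E$ with $0<\xi(x)<\infty$, let $\delta$ be the power of two with $3\delta\le\xi(x)<6\delta$.

If $\delta<2^{-T}$, then $\xi^2\le\min(f,9\cdot4^{-T})$. If $\delta>2^T$, then $\xi^2\le f$ and $f\ge4^T$. By (1), these two cases contribute $\lesssim4^{-\alpha T}\le1/n$ to the integral.

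Now suppose that $\delta\in\mathcal D$, and let $i=i_\delta(x)$. As $i\delta\le\sigma(x)+\delta$, we have
$$x\in K_{(i+2)\delta}(f)\subseteq U_{(i+1)\delta}.$$
If $(i,\delta)$ were thick, then $\delta$ would be active at $x$. We would then have $x\in\mathcal X$ and $q(x)^{1/2}>\sigma(x)+6\delta>f(x)^{1/2}$, contrary to $x\in\mathcal E$. So $(i,\delta)$ is thin.

Let $i_*$ be the smallest index for which $(i_*,\delta)$ is thin. All the points $x$ associated with this $\delta$ lie in $K_{(i_*+2)\delta}(f)$, which has volume at most $2^dv_\delta$ by Proposition 3(i). They contribute at most $36\delta^2\cdot2^dv_\delta\lesssim\bar\kappa$. Summing over the $2T+1$ elements of $\mathcal D$ proves (ii).

(iii) By (10), (11) and part (i),
$$\int_{\mathcal X}q(1-\tilde z)^2\lesssim\bar\kappa\sum_im_i\lesssim\bar\kappa^\rho\log n.\tag{12}$$
On $\mathcal E^c$ we have $f=q\tilde z$ and $\bar q=q$, so
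$$f\log(f/\bar q)-f+q=q\phi(\tilde z),\qquad f\log^2(f/\bar q)\le q(1-\tilde z)^2 .$$
On $\mathcal X\cap\mathcal E$ we have $\phi(\tilde z)=0$. Since $D=1-\int q+\int\{f\log(f/\bar q)-f+q\}$, both claims follow once we show that $\int_{\mathcal E}\Psi\le n^{-1+o(1)}$, where
$$\Psi:=|f\log(f/\bar q)-f+q|+f\log^2(f/\bar q).$$

Recall that $q\le f$ on $\mathcal E$. Where $f\notin[4\cdot8^{-T},8^T]$, we use $\Psi\lesssim f\,(T+|\log f|)^2$. By (1), this region contributes at most $1/n$. Elsewhere there are two cases. If $f\ge4q$, then $\Psi\lesssim T^2f\le4T^2(f^{1/2}-q^{1/2})^2$. If $f<4q$, then $\bar q=q$ and $\Psi\lesssim(f^{1/2}-q^{1/2})^2$. Part (ii) now completes the proof. ∎

We next record two properties of $\phi_\ell$. The numbers $b_{k,j}$ are the probabilities of a centred $\mathrm{Bin}(2k,1/2)$ variable, so Hoeffding's inequality gives $\sum_{|j|>\ell}b_{k,j}\le2e^{-\ell^2/k}$ for $k\ge1$. Writing $1-z=\cos^2(s/2)$ and using (4), we obtain
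$$|\phi(z)-\phi_\ell(z)|\le(1-z)^3\sum_{k\ge1}\frac{2e^{-\ell^2/k}}{k^2}\lesssim\frac{(1-z)^3}{\ell^2},\qquad z\in[0,1].\tag{13}$$

For complex $z$ we have $|\mathsf T_j(1-2z)|\le(3+4|z|)^j$. Also, $\ell\log\log n$ and $\ell\log\ell$ are $o(\log n)$. For any fixed $C$, Cauchy's estimates and $\phi_\ell'(1)=0$ therefore give
$$\max_{0\le r\le\ell+3}|\phi_\ell^{(r)}(z)|\le n^{o(1)},\qquad|\phi_\ell'(z)|\le n^{o(1)}|1-z|,\qquad0\le z\le\log^Cn.\tag{14}$$

For a cell $A$, let $z_A:=a_A^{-1}\int_Af$, let $\tilde z_A$ be the average of $\tilde z$ over $A$, and let $e_A:=z_A-\tilde z_A\ge0$. By (11) and the definition of a cell,
$$a_A\gtrsim\bar\kappa M^{-d-1},\qquad\#\mathcal A\le M^d\sum_im_i\le n^{1-\rho+o(1)}.\tag{15}$$
The function $y\mapsto\{(1+y)^{1/2}-1\}^2$ is convex, and $e_A$ is the average of $(f/q-1)_+$ over $A$. By Jensen's inequality and Lemma 4(ii),
$$\sum_Aa_A\big\{(1+e_A)^{1/2}-1\big\}^2\le\int_{\mathcal E}(f^{1/2}-q^{1/2})^2\lesssim T\bar\kappa .$$
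With (15), this shows that $z_A\le1+e_A\lesssim TM^{d+1}$, so (14) applies on $[0,z_A]$. Combining these bounds, and using (12) with Jensen's inequality, we get
$$\sum_Aa_Ae_A^2\le n^{-1+o(1)},\qquad\sum_Aa_A\big\{(1-\tilde z_A)^2+(1-z_A)^2\big\}\le n^{-\rho+o(1)}.\tag{16}$$

*Proof of Lemma 5.* The factorial moments of the binomial distribution give $\mathbb E\hat R=\sum_Aa_A\phi_\ell(z_A)$. By Lemma 4(iii), it suffices to bound
$$\int_{\mathcal X}q\,\phi(\tilde z)-\mathbb E\hat R=R_1+R_2+R_3+R_4,$$
where
$$R_1:=\int_{\mathcal X\setminus\bigcup_{A}A}q\,\phi(\tilde z),\qquad R_2:=\sum_A\Big\{\int_Aq\,\phi(\tilde z)-a_A\phi(\tilde z_A)\Big\},$$
$$R_3:=\sum_Aa_A\{\phi(\tilde z_A)-\phi_\ell(\tilde z_A)\},\qquad R_4:=\sum_Aa_A\{\phi_\ell(\tilde z_A)-\phi_\ell(z_A)\}.$$

*To bound $R_1$.* The points that are assigned to the boxes of a parallelepiped, but lie in no cell, fill at most a fraction $1/M$ of it. Since $0\le\phi(z)\le(1-z)^2$ on $[0,1]$, (10), (11) and Lemma 4(i) give
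$$0\le R_1\lesssim\frac{\bar\kappa}M\sum_im_i\lesssim\frac{\bar\kappa^\rho\log n}M .$$

*To bound $R_2$.* Let $A\subseteq\mathcal X_{i,\delta}$ be the cell in a box $Q$. On $A$, the function $\tilde z$ coincides with
$$\zeta:=\min\Big\{\max\Big(\frac{f}{(i+6)^2\delta^2},\beta_i\Big),1\Big\},$$
which has convex superlevel sets. Let $o_Q\le14/i$ be the oscillation of $\zeta$ on $Q$. The summand of $R_2$ is non-negative. It vanishes if $\tilde z_A=0$, and otherwise equals
$$\int_Aq\,\tilde z\log(\tilde z/\tilde z_A)\le\int_Aq\,\frac{(\tilde z-\tilde z_A)^2}{\tilde z_A}.$$
For $i=1$ this is at most $2a_Ao_Q$, because $\int_Aq|\tilde z-\tilde z_A|\le2a_A\tilde z_A$. For $i\ge2$ it is at most $64a_Ao_Q^2$, because $\beta_i\ge1/64$. In both cases, (11) shows that it is
$$\lesssim a_Ao_Q/i\lesssim i\,\bar\kappa M^{-d}o_Q .$$
By (G5), the sum over the boxes of one parallelepiped satisfies
$$\sum_Qo_Q=\int_{\beta_i}^1\#\Big\{Q:\inf_Q\zeta<u<\sup_Q\zeta\Big\}\,du\lesssim\frac{M^{d-1}}i .$$
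Hence $0\le R_2\lesssim\bar\kappa M^{-1}\sum_im_i\lesssim\bar\kappa^\rho M^{-1}\log n$.

*To bound $R_3$.* By (10), (11), (13) and Lemma 4(i),
$$|R_3|\lesssim\frac1{\ell^2}\sum_im_i\,\frac{i^2\bar\kappa}{i^3}\lesssim\frac{\bar\kappa^\rho}{\ell^2}\sum_i\frac1{i^2}\lesssim\frac{\bar\kappa^\rho}{\ell^2}.$$

*To bound $R_4$.* By (14), (16) and the Cauchy–Schwarz inequality,
$$|R_4|\le n^{o(1)}\sum_Aa_Ae_A(1-\tilde z_A+e_A)\le n^{-(1+\rho)/2+o(1)}.$$

Since $\rho\le1/2$, we have $(1+\rho)/2>\rho$ and $J^{2\rho}\lesssim\log\log n$. All four bounds are therefore $\lesssim r_n(\rho)$. ∎

*Proof of Lemma 6.* The quantity $(N_A)_r/(n')_r$ is the $U$-statistic with kernel $\mathbb 1_A(x_1)\cdots\mathbb 1_A(x_r)$. Expanding each indicator about its mean $a_Az_A$ gives the Hoeffding decomposition of $\hat R$. Its component of order $r$ is the $U$-statistic whose kernel is the completely degenerate projection of
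$$h_r(x_1,\dots,x_r):=\frac1{r!}\sum_Aa_A^{1-r}\phi_\ell^{(r)}(z_A)\,\mathbb 1_A(x_1)\cdots\mathbb 1_A(x_r).$$
The components are uncorrelated, and the one of order $r$ has variance at most $r!\,\mathbb Eh_r^2/(n')_r$. As the cells are disjoint,
$$\operatorname{Var}\hat R\le\sum_{r=1}^{\ell+3}\frac1{r!\,(n')_r}\sum_Aa_A^{2-r}z_A^r\,\phi_\ell^{(r)}(z_A)^2 .$$

By (14) and (16), the term with $r=1$ is at most
$$n^{-1+o(1)}\sum_Aa_A(1-z_A)^2\le n^{-1-\rho+o(1)}.$$
For $2\le r\le\ell+3$, we have $(n')_r\ge(n/4)^r$. Both $z_A$ and $(na_A)^{-1}$ are bounded by a fixed power of $\log n$, so their $r$th powers are at most $n^{o(1)}$. By (14) and (15), these terms contribute at most $n^{-2+o(1)}\,\#\mathcal A\le n^{-1-\rho+o(1)}$. ∎

### 5.3. Proofs of Theorems 1 and 2

By (1), each moment of $\log f(X_1)$ is bounded uniformly over $\mathcal U_{d,\theta}$.

*Proof of Theorem 1.* It suffices to compare (5) with the oracle based on the second half. Their difference is
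$$\Big\{\frac1{n'}\sum_{j\in\text{second half}}\log\frac{f(X_j)}{\bar q(X_j)}-D\Big\}+(D-\hat D).$$
Condition on the first half, and suppose that $f\in\mathcal C$. By Lemma 4(iii), the first term has mean square at most $n^{-1-\rho+o(1)}$, and $|D|\le1$. The projection onto $[-1,1]$ in the definition of $\hat D$ can therefore only reduce the error. By Lemmas 5 and 6, the second term has mean square $\lesssim r_n(\rho)^2+n^{-1-\rho+o(1)}\lesssim r_n(\rho)^2$.

The estimator (5) is always $\lesssim T$ in absolute value. By (3), the event $\{f\notin\mathcal C\}$ thus contributes $\lesssim T^2n^{-4}$. This proves the first claim.

The remaining claims follow because $nr_n(1/2)^2\to0$, because $n\mathbb E_f\{H_n^*-H(f)\}^2=V(f)$ is uniformly bounded, and because $\rho_d=1/2$ for $d\le3$. ∎

*Proof of Theorem 2.* The variables $\log f(X_j)$ have uniformly bounded third moments. So the central limit theorem for $n^{1/2}\{H_n^*-H(f)\}$ holds in $d_{\rm BL}$, uniformly over $\mathcal F$. Theorem 1 transfers it to $\hat H_n$.

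By Lemma 4(iii) and (3),
$$\sup_{f\in\mathcal F}\mathbb E_f\,\frac1n\sum_{j=1}^n\{\log\bar q_j(X_j)-\log f(X_j)\}^2\to0 .$$
The triangle inequality in the empirical $L^2$ norm, Chebyshev's inequality and Theorem 1 now show that $\hat V_n-V(f)\to0$ in probability, uniformly over $\mathcal F$.

Given any sequence in $\mathcal F$ with $V(f)\ge\tau$, pass to a subsequence along which $V(f)$ converges. By Slutsky's theorem, the coverage probability tends to $1-\eta$ along this subsequence. This proves the uniform statement. ∎

### 5.4. Proofs of Proposition 7 and Theorem 8

*Proof of Proposition 7.* The function $\psi(s):=\log\int f^{1+s}$ is smooth on $(-\alpha,\alpha)$. The integral $\int(f_s^{1-\alpha/2}+f_s^{1+\alpha/2})$ is continuous at $s=0$, where it is at most $\nu$. This gives the first claim.

If $V(f)=0$, the second claim is trivial. Otherwise, $(f_s)$ is a regular exponential family with Fisher information $\psi''(0)=V(f)$ at $s=0$. Moreover, $H(f_s)=\psi(s)-(1+s)\psi'(s)$ has derivative $-V(f)$ there. The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) gives the bound $V(f)^2/V(f)=V(f)$. ∎

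The three parts of Theorem 8 follow from one lemma. In it, an *open cap* is the intersection of a convex body with an open half-space.

**Lemma 10.** *Let $B$ be a convex body of unit volume with disjoint open caps $B_1,\dots,B_m$, each of volume $v$. Suppose that $v\asymp\log n/n$, that $v\le\log n/n$, that $m\ge n^c$ for some fixed $c>0$, and that $mv\to0$. Let $s_j:B\to[0,1]$ vanish off $B_j$, and suppose that $\mu_k:=v^{-1}\int s_j^k$ does not depend on $j$. For $\vartheta\in[0,1]^m$, let*
$$f_\vartheta:=Z_\vartheta^{-1}\Big(1-\sum_{j=1}^m\vartheta_js_j\Big)\mathbb 1_B,\qquad Z_\vartheta:=1-v\mu_1\sum_{j=1}^m\vartheta_j .$$
*Put $p:=\lceil20\log n\rceil$, and assume that $\mu_{18p^2}\ge n^{-o(1)}$. Then*
$$\mathcal R_n(\{f_\vartheta\})\gtrsim\Delta:=mv\,\mu_{18p^2}/p^2,$$
*and the same bound holds with $H_n^*$ in place of $H(f)$.*

*Proof.* Expanding $-(1-x)\log(1-x)$ in powers of $x$ gives
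$$H(f_\vartheta)=\log Z_\vartheta+\frac{1-Z_\vartheta}{Z_\vartheta}-\frac v{Z_\vartheta}\sum_{j=1}^m\Phi(\vartheta_j),\qquad\Phi(y):=\sum_{k\ge2}\frac{\mu_ky^k}{k(k-1)}\in[0,1].\tag{17}$$

*Two priors.* Let $F_p(s):=\sum_{|j|<p}(1-|j|/p)\cos(js)\ge0$ be the Fejér kernel. Let $\pi$ be the image, under $s\mapsto\cos^2(s/2)$, of the signed measure $F_p(s)\cos(2ps)\,ds/(2\pi)$ on one period. The total variation norm of $\pi$ is at most one, and (4) gives
$$\int y^k\,d\pi(y)=\sum_{|j|<p}\Big(1-\frac{|j|}p\Big)b_{k,2p+j}.$$
These moments are non-negative, and they vanish for $0\le k\le p$. They are bounded below by a universal positive constant for $9p^2\le k\le18p^2$, because $b_{k,j}\gtrsim k^{-1/2}$ when $|j|\le k^{1/2}$.

Normalising the positive and negative parts of $\pi$, which have the same mass, we obtain probability measures $\pi_1$ and $\pi_0$ on $[0,1]$. Their first $p$ moments agree and, as $\mu_k$ is non-increasing in $k$,
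$$\int\Phi\,d(\pi_1-\pi_0)\gtrsim\mu_{18p^2}/p^2 .$$

Let $\vartheta$ have distribution $\pi_0^{\otimes m}$ or $\pi_1^{\otimes m}$. The mean of $Z_\vartheta$ is the same in both cases, and $Z_\vartheta\to1$ uniformly. Both $Z_\vartheta$ and $v\sum_j\Phi(\vartheta_j)$ have standard deviation at most $vm^{1/2}=o(\Delta)$. By (17), under the two priors $H(f_\vartheta)$ lies, with probability tending to one, within $o(\Delta)$ of two numbers whose distance apart is $\gtrsim\Delta$.

*The priors cannot be distinguished.* Consider a Poisson process with intensity $2nZ_\vartheta f_\vartheta$. With probability tending to one it has at least $n$ points, and $n$ of them chosen at random form a sample from $f_\vartheta$. It is therefore enough to show that the two mixture distributions of this process approach each other in total variation.

Under either mixture, the restrictions to the caps are independent, and the restriction to the remainder of $B$ does not depend on $\vartheta$. On $B_j$, let $\Lambda_y$ be the likelihood ratio of the intensity $2n(1-ys_j)$ to the constant intensity $2n$. Under the latter, $\mathbb E\Lambda_y\Lambda_{y'}=\exp(2nv\mu_2yy')$. Consequently,
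$$\mathbb E\Big\{\int\Lambda_y\,d(\pi_1-\pi_0)(y)\Big\}^2=\sum_{k>p}\frac{(2nv\mu_2)^k}{k!}\Big\{\int y^k\,d(\pi_1-\pi_0)\Big\}^2\le\sum_{k>p}\frac{(2\log n)^k}{k!}\le n^{-4}.$$
The total variation distance between the mixtures is thus at most $mn^{-2}\to0$.

An estimator with worst-case root mean squared error less than a sufficiently small multiple of $\Delta$ would yield a test between the priors whose error probabilities sum to less than $1/2$. This is impossible, which proves the first claim.

Finally, $V(f_\vartheta)\le\int f_\vartheta\log^2(Z_\vartheta f_\vartheta)\lesssim mv$. Hence $\mathbb E\{H_n^*-H(f_\vartheta)\}^2\lesssim mv/n=o(\Delta^2)$, and the second claim follows from the triangle inequality. ∎

*Proof of Theorem 8.* In Lemma 10 we have $\int(f_\vartheta^{1-\alpha}+f_\vartheta^{1+\alpha})\le1+Z_\vartheta^{-\alpha}\to2$, so the bound in (1) holds for large $n$. Write $v_*:=\log n/n$.

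(i) Let $B$ be a Euclidean ball of unit volume. A cap of small height $h$ has volume $\asymp h^{(d+1)/2}$ and diameter $\asymp h^{1/2}$. So there are $m\asymp v_*^{-(d-1)/(d+1)}$ disjoint open caps of volume $v_*$.

Take $s_j:=\mathbb 1_{B_j}$, so that $\mu_k=1$. Every non-empty contour of $f_\vartheta$ is obtained from $B$ by removing some of the open caps, and is therefore closed and convex. Lemma 10 gives the result.

(ii) Use the same caps. Let $s_j$ be the positive part of the affine function that vanishes on the base of $B_j$ and equals one at its apex. Each $s_j$ is convex, so $f_\vartheta$ is concave on $B$, and hence log-concave.

We have $s_j\ge1-1/k$ on a cap of volume $\asymp v_*k^{-(d+1)/2}$, so $\mu_k\gtrsim k^{-(d+1)/2}$ for $k\ge2$. Thus $\mu_{18p^2}\gtrsim p^{-(d+1)}$, and Lemma 10 gives the result.

(iii) Choose an integer $N$ with $N^{d-1}\asymp v_*^{\rho-1}/\log^{d-1}n$, and put $\lambda:=v_*N^{d+1}$. Since $\rho\ge2/(d+1)$, we have $\lambda\to0$. Let $\chi$ be the piecewise linear interpolant of $y\mapsto y(1-y)$ at the points of $N^{-1}\mathbb Z\cap[0,1]$, and let
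$$B:=\Big\{(y,u)\in[0,1]^{d-1}\times\mathbb R:\ -1\le u\le\lambda\sum_{k=1}^{d-1}\chi(y_k)\Big\}.$$

At each of the $m=(N-1)^{d-1}$ interior grid points $y^0$, take the tangent plane to the graph of $\lambda\sum_ky_k(1-y_k)$ and lower it by $\lambda/(2N^2)$. The lowered plane cuts off an open cap of $B$. This cap lies over the set $\{y:\sum_k|y_k-y_k^0|<1/(2N)\}$, is contained in $\{u>0\}$, and has volume $v_*/(2\,d!)$. The caps are disjoint, and $mv_*\asymp v_*^\rho/\log^{d-1}n$.

Let $K$ be obtained from $B$ by removing any collection of these caps. We claim that $|W(K,\epsilon)|\lesssim\epsilon^\rho$ for $0<\epsilon\le1$.

For $\epsilon\ge v_*$, split $K$ into the cube $K\cap\{u\le0\}$ and a convex body of volume $\lesssim\lambda$. By (G4),
$$|W(K,\epsilon)|\lesssim\epsilon^{1/2}+\lambda^{\frac{d-1}{d+1}}\epsilon^{\frac2{d+1}}\lesssim\epsilon^{1/2}+v_*^{\rho-\frac2{d+1}}\epsilon^{\frac2{d+1}}\lesssim\epsilon^\rho .$$
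For $\epsilon<v_*$, split $K$ into the $N^{d-1}$ columns over the grid cubes. Each is a polytope whose number of facets is bounded in terms of $d$. By (G4),
$$|W(K,\epsilon)|\lesssim N^{d-1}\epsilon\log^{d-1}(1/\epsilon)\lesssim\epsilon^\rho\,\frac{\epsilon^{1-\rho}\log^{d-1}(1/\epsilon)}{v_*^{1-\rho}\log^{d-1}n}\lesssim\epsilon^\rho .$$

Since $|K|\asymp1$, the claim shows that every such $K$ satisfies (2) with a constant $\gamma_0(d,\rho)$. Condition (2) is invariant under dilation, so we may rescale $B$ to have unit volume. With $s_j:=\mathbb 1_{B_j}$, the densities $f_\vartheta$ then belong to $\mathcal U_{d,\theta}(\rho,\gamma_0)$, and Lemma 10 completes the proof. ∎

## References

Baldin, N. and Reiß, M. (2016). Unbiased estimation of the volume of a convex body. *Stochastic Process. Appl.* **126** 3716–3732.

Bárány, I. (2008). Random points and lattice points in convex bodies. *Bull. Amer. Math. Soc.* **45** 339–365.

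Bárány, I. and Larman, D. G. (1988). Convex bodies, economic cap coverings, random polytopes. *Mathematika* **35** 274–291.

Berrett, T. B. and Samworth, R. J. (2019). Nonparametric independence testing via mutual information. *Biometrika* **106** 547–566.

Berrett, T. B. and Samworth, R. J. (2023). Efficient functional estimation and the super-oracle phenomenon. *Ann. Statist.* **51** 668–690.

Berrett, T. B., Samworth, R. J. and Yuan, M. (2019). Efficient multivariate entropy estimation via $k$-nearest neighbour distances. *Ann. Statist.* **47** 288–318.

Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* **9** 323–375.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

Grünbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.* **10** 1257–1261.

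Han, Y., Jiao, J., Weissman, T. and Wu, Y. (2020). Optimal rates of entropy estimation over Lipschitz balls. *Ann. Statist.* **48** 3228–3250.

Hengartner, N. W. and Stark, P. B. (1995). Finite-sample confidence envelopes for shape-restricted densities. *Ann. Statist.* **23** 525–550.

Jiao, J., Venkat, K., Han, Y. and Weissman, T. (2015). Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inform. Theory* **61** 2835–2885.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* **44** 2756–2779.

Kozachenko, L. F. and Leonenko, N. N. (1987). Sample estimate of the entropy of a random vector. *Probl. Inform. Transm.* **23** 95–101.

Kur, G., Dagan, Y. and Rakhlin, A. (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

Laurent, B. (1996). Efficient estimation of integral functionals of a density. *Ann. Statist.* **24** 659–681.

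Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

Mukherjee, R. and Sen, B. (2019). On efficiency of the plug-in principle for estimating smooth integrated functionals of a nonincreasing density. *Electron. J. Stat.* **13** 4416–4448.

Newman, D. J. and Rivlin, T. J. (1976). Approximation of monomials by lower degree polynomials. *Aequationes Math.* **14** 451–455.

Polonik, W. (1998). The silhouette, concentration functions and ML-density estimation under order restrictions. *Ann. Statist.* **26** 1857–1877.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

Vasicek, O. (1976). A test for normality based on sample entropy. *J. Roy. Statist. Soc. Ser. B* **38** 54–59.

Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* **62** 3702–3720.
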